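\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Subsampling Bounds for Constraint Satisfaction Problems\\ with Large Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many random variables of a dense constraint satisfaction problem (CSP) of arity $k$ and alphabet size $q$ must be kept to preserve its value up to $\eps$? Bernasconi, Castiglioni, Celli, Farina, and Malavolta showed that $\tilde O(k^{12}\log^2q/\eps^6)$ suffice. We prove that
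$O\big((k^{5/2}\log^2q+k^2\log q\log(1/\eps))/\eps^2\big)$
variables suffice and that $\Omega(k^{5/2}\log^2q/\eps^2)$ are necessary. This determines the sample size up to an absolute constant unless $\eps<q^{-\sqrt k}$. We also show that one-sided testing of satisfiability has sample complexity $\Theta(k^2\log^2q/\eps)$ for all $k,q\ge2$ and all $\eps$ below an absolute constant. This settles an open problem of the same authors, and improves the bound for testing $q$-colorability from $O(q\log q/\eps)$ to $O(\log^2q/\eps)$.
\end{abstract}

\section{Introduction}

A dense $k$-CSP attaches a payoff in $[0,1]$ to each $k$-tuple of variables and asks for the labeling with the largest average payoff. A subsampling theorem says that a small random set of variables induces an instance with almost the same optimum. The difficulty is overfitting: the labels on the sample are chosen after the sample is seen.

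The first such theorem, for Max-Cut, is due to Goldreich, Goldwasser, and Ron \cite{GGR}. For fixed $k$ and Boolean variables, Alon, Fernandez de la Vega, Kannan, and Karpinski \cite{AFKK} obtained sample size $\tilde O(\eps^{-4})$; see also \cite{RV,MS}. Recently Bender and Krauthgamer \cite{BK} reached the optimal $O(\eps^{-2})$ for Max-Cut and Max-$q$-Cut, and Bei and Wu \cite{BW} did so for all CSPs of fixed arity and alphabet. The constant in \cite{BW} is exponential in $k$ and is not polylogarithmic in $q$.

A second line of work lets the parameters grow. Barak, Hardt, Holenstein, and Steurer \cite{BHHS} obtained polylogarithmic dependence on $q$ for fixed $k$. Bernasconi, Castiglioni, Celli, Farina, and Malavolta \cite{BCCFM} made the dependence on $k$ polynomial as well, with sample size $\tilde O(k^{12}\log^2q/\eps^6)$. We find the correct exponents of all three parameters.

\begin{theorem-non}[Informal version of Theorems \ref{thm:upper} and \ref{thm:lower}]
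For every dense $k$-CSP over $[q]$, a uniformly random set $U$ of
\[
N=O\left(\frac{k^{5/2}\log^2q+k^2\log q\cdot\min\{\log(1/\eps),\,kq\}}{\eps^2}\right)
\]
variables satisfies $|\E[\OPT(U)]-\OPT|\le\eps$. Some instances require $N=\Omega(k^{5/2}\log^2q/\eps^2)$.
\end{theorem-non}

The bounds match whenever $\eps\ge q^{-\sqrt k}$. For fixed $k$ and $q$ they match for all small $\eps$, which recovers the rate of \cite{BW}. In general they differ by a factor $O(\log(1/\eps))$ at most, and we do not know whether the second term is needed. The lower bound already applies to $k=2$, so the dependence on $\log q$ cannot be linear, although it is written that way in \cite[Theorem 4.1]{BHHS}. Unlike \cite{BCCFM}, the upper bound needs no assumption that the instance is large.

\subsection{Free Games}

Aaronson, Impagliazzo, and Moshkovitz \cite{AIM} reduced the subsampling of $k$-player free games to that of CSPs. This reduction, with the theorem of \cite{BCCFM}, gives $\mathsf{AM}(\mathsf{poly})=\mathsf{AM}$. With our theorem it shows that $\tilde O(k^{5/2}\log^2q/\eps^2)$ questions per player preserve the value, where $q$ is the number of answer tuples (Corollary \ref{cor:games}).

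\subsection{Property Testing}

A CSP with Boolean-valued constraints on $n$ variables is \emph{$\eps$-far} from satisfiable if every assignment violates at least $\eps n^k$ constraints. A one-sided tester must always accept satisfiable instances, and must reject $\eps$-far ones with probability at least $2/3$. Its sample complexity is the number of variables occurring in the constraints that it reads.

The best previous bounds were $\tilde O(qk^3/\eps)$, by Blais and Seth \cite{BS}, and $\tilde O(k^{12}\log^2q/\eps^7)$ \cite{BCCFM}. The latter paper asks for a tester with sample complexity $\mathrm{poly}(k\log q)/\eps$. Following \cite{BS,GS}, it also asks whether $\mathrm{polylog}(q)\,\tilde O(k/\eps)$ is possible. For one-sided testers and this notion of distance, the answers are yes and no.

\begin{theorem-non}[Informal version of Theorem \ref{thm:testing}]
One-sided testing of satisfiability has sample complexity $\Theta(k^2\log^2q/\eps)$.
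\end{theorem-non}

In particular, $O(\log^2q/\eps)$ random vertices suffice to test $q$-colorability of dense graphs. The previous bound was $O(q\log q/\eps)$, due to Xu \cite{Xu}. Kushnir and Shapira \cite{KS} proved a lower bound of $\Omega(\log q/\eps)$ and conjectured that it is tight.

\subsection{Technical Overview}

\noindent\textbf{Linearization.}
We move the weights of the variables continuously from the population to the sample. At an optimum every variable plays a best response. The derivative of the optimum is therefore $O(k)$ times the sampling error of a single function, the best-response score. Reductions to such functions, followed by a ghost sample and contraction, also underlie \cite{BK,BW}. Our additional step is to average the payoff over up to $2k$ variables, so that the labels actually used have scores with second moment $O(1/k)$.

\medskip\noindent\textbf{Chaining.}
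Contraction costs a power of $q$. Instead we reveal the sample in stages. After stage $j$, the law of the optimizer is as concentrated as an empirical distribution of about $2^j$ independent draws. The information spent is charged to one budget of size $O(k\log q)$, and the remaining uncertainty in the scores is mostly charged to the entropy of the labels. The leading term is the product $k^2\cdot k\log q\cdot(\log q)/\sqrt k$.

Each stage solves an information bottleneck problem \cite{WW,TPB}, whose relation to strong data processing is known \cite{AGKN}. Related low-information decompositions appear in \cite{BRS,Austin,EM}, and chaining with mutual information in \cite{AAV}.

\medskip\noindent\textbf{Lower bounds.}
A Hadamard row-versus-column test, combined with the birthday effect exploited in \cite{AIM}, forces the labels to encode a single string of about $k^{3/2}\log^2q$ bits. The sample can fit this string to its own noise, and a majority-like payoff amplifies the gain by $\sqrt k$.

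\section{Constraint Satisfaction Problems}

Throughout, $k,q\ge2$, logarithms are natural unless a base is shown, and $\ell=\log(2q)$. The letters $C$ and $c_0$ denote positive absolute constants, and $C$ may change from line to line.

\begin{definition}[CSP]
A $k$-CSP on variables $[n]$ over $[q]$ has a predicate $P_w:[q]^k\to[0,1]$ for each ordered $k$-tuple $w$ of distinct variables. For $U\subseteq[n]$ with $|U|\ge k$, let $\OPT(U)$ be the maximum, over assignments $\phi$, of the average of $P_w(\phi|_w)$ over the tuples $w$ contained in $U$. Let $\OPT=\OPT([n])$.
\end{definition}

The paper \cite{BCCFM} divides by $|U|^k$ rather than by the number of tuples. This changes $\OPT(U)$ by at most $k^2/|U|$, which is $O(\eps^2)$ at our sample sizes.

Below, $U$ is a uniformly random $N$-subset of $[n]$. Restricting an assignment to a random subset preserves its value in expectation. Hence
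\begin{equation}\label{eq:mono}
\E[\OPT(U)]\ \text{ is nonincreasing in $N$ and is at least $\OPT$.}
\end{equation}

We write $\mu_S$ for the uniform distribution on $S$, put $\mu=\mu_{[n]}$, and write $\theta(\psi)$ for the integral of $\psi$ against $\theta$. Entropy, mutual information, and relative entropy are $H$, $I$, and $\KL$. We often use the Gibbs variational principle
\begin{equation}\label{eq:gibbs}
\log Q(e^\psi)=\sup_{Q'}\{Q'(\psi)-\KL(Q'\|Q)\}.
\end{equation}

\section{Subsampling Theorem}

The upper bound has two parts. The first reduces subsampling to a problem about random signs, and the second solves that problem.

\begin{definition}[Score system]
A \emph{score system} of even size $M$ and budget $\Lambda$ consists of:
\begin{itemize}
\item a set $T$ of size $M$, a finite set $\cY$, and a fixed function $D:T\times[q]\times\cY\to[-1,1]$;
\item a uniformly random $Z\in\{\pm1\}^T$ with $\sum_iZ_i=0$;
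\item a distribution $\theta=\theta_Z$ on $\cY$ with $\KL(\theta\|\theta_0)\le\Lambda$, for some fixed $\theta_0$.
\end{itemize}
Its \emph{scores} are $h(i,a)=\theta(D(i,a,\cdot))$. Given maximizers $A_i=A_i(Z)$ of $h(i,\cdot)$, let $g_i=h(i,A_i)$, and define the \emph{correlation} and \emph{second moment} by
\[
\rho=\frac1M\E\langle Z,g\rangle,\qquad v=\frac1M\sum_{i\in T}\E\,\theta\big(D(i,A_i,\cdot)^2\big).
\]
\end{definition}

\begin{lemma}[Linearization Lemma]\label{lem:linear}
Let $k\le N\le n/2$. For each $t\in(0,1)$ there is a random score system of size $2N$ and budget $4k\ell$, with correlation $\rho_t$ and second moment $v_t$, such that $\E[v_t]\le\frac1{kt(1-t)}$ and
\[
\E[\OPT(U)]-\OPT\le\frac{k^2}N+4k\int_0^1\E[\max\{\rho_t,0\}]\,dt.
\]
\end{lemma}

\begin{lemma}[Chaining Lemma]\label{lem:chain}
Consider a score system, a real $m_0>0$, and an integer $L\ge1$ with $2^Lm_0\Lambda\ge M$. Then
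\[
\rho\le C\sqrt{\frac\Lambda M\Big(vm_0+\frac{\ell^2}{m_0}+vL\Big)}\qquad\text{and}\qquad\rho\le C\sqrt{\frac{q\Lambda}M}.
\]
\end{lemma}

\begin{theorem}[Subsampling]\label{thm:upper}
For every $k$-CSP over $[q]$, every $\eps\in(0,1/2)$, and every $N\le n$ with
\[
N\ge\frac C{\eps^2}\Big(k^{5/2}\log^2q+k^2\log q\cdot\min\{\log(1/\eps),\,kq\}\Big),
\]
we have $0\le\E[\OPT(U)]-\OPT\le\eps$.
\end{theorem}

\begin{proof}
By \eqref{eq:mono}, it suffices to prove the bound for one smaller value of $N$. After enlarging $C$, we may assume that this value is at most $n/2$.

Take $m_0=\ell\sqrt k$ and $L=\lceil\log_2(2+N/(k^{3/2}\ell^2))\rceil$. Then
\[
\E\Big[v_tm_0+\frac{\ell^2}{m_0}+v_tL\Big]\le\frac{2\ell/\sqrt k+L/k}{t(1-t)}.
\]
The two lemmas, Jensen's inequality, and $\int_0^1(t(1-t))^{-1/2}dt=\pi$ give
\[
\E[\OPT(U)]-\OPT\le\frac{k^2}N+C\sqrt{\frac{k^{5/2}\ell^2+k^2\ell L}N}.
\]
For $N=\lceil C_1\eps^{-2}(k^{5/2}\ell^2+k^2\ell\log(1/\eps))\rceil$ we have $L=O(\log(C_1k/\eps))$. Since $\log k\le\sqrt k$, the right side is at most $\eps$ when $C_1$ is a large enough constant.

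The second bound of Lemma \ref{lem:chain} gives error $k^2/N+C\sqrt{k^3q\ell/N}$ instead. This yields the other branch of the minimum.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $k,q\ge2$ and $0<\eps\le c_0$, there are arbitrarily large $k$-CSPs over $[q]$ such that $\E[\OPT(U)]>\OPT+\eps$ whenever $k\le N\le c_0k^{5/2}\log^2q/\eps^2$.
\end{theorem}

\section{Proof of Lemma \ref{lem:linear} (Linearization Lemma)}\label{sec:linear}

\subsection{Differentiating the Optimum}

Let $\Omega=[n]\times[q]$. Define a symmetric function $f:\Omega^k\to[0,1]$ by averaging the predicates over the $k!$ orderings of its arguments, and set $f=0$ when a variable is repeated. For a probability vector $x$ on $[n]$ and an assignment $\phi$, let
\[
\nu_{x,\phi}(i,a)=x_i\,\mathbb I[\phi_i=a],\qquad F(x,\phi)=\nu_{x,\phi}^{\otimes k}(f),\qquad G(x)=\max_\phi F(x,\phi).
\]
Then $G(\mu)\le\OPT$ and $G(\mu_U)\ge\OPT(U)-k^2/N$. It therefore suffices to bound $\E[G(\mu_U)-G(\mu)]$.

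Consider the path $x^t=t\mu_U+(1-t)\mu_{U^c}$. It passes through $\mu$ at $t=N/n$ and reaches $\mu_U$ at $t=1$. Fix $t\in(0,1)$. Let $\phi$ be the lexicographically first maximizer for $x^t$, let $\nu=\nu_{x^t,\phi}$, and put
\[
u(z)=\nu^{\otimes(k-1)}(f(z,\cdot)).
\]
Since $f$ vanishes on repeated variables, $u(i,\cdot)$ does not depend on $\phi_i$. Moreover, $F(x^t,\phi)$ equals $kx_i^tu(i,\phi_i)$ plus terms that do not involve variable $i$. As $x_i^t>0$, the label $\phi_i$ maximizes $u(i,\cdot)$.

The function $t\mapsto G(x^t)$ is a maximum of finitely many polynomials. So, except at finitely many $t$,
\begin{equation}\label{eq:derivative}
\frac d{dt}G(x^t)=k\sum_i\big(\mu_U(i)-\mu_{U^c}(i)\big)\max_au(i,a).
\end{equation}

\subsection{Reducing the Second Moment}

For $r\ge k$, let $f_r(z_1,\dots,z_r)$ be the average of $f$ over all $k$-subsets of positions. Draw $U$, and then draw $z_1,z_2,\dots$ independently from $\nu$. The symmetric statistic $f_{r+1}$ is the average of the $r+1$ leave-one-out versions of $f_r$. Hence $\E[f_rf_{r+1}]=\E[f_{r+1}^2]$, and
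\[
\sum_{r=k}^{2k-1}\E(f_{r+1}-f_r)^2=\E f_k^2-\E f_{2k}^2\le1.
\]
Take the first $r$ whose term is at most $1/k$. This choice depends on $t$ but not on $U$. Set
\[
\cY=\Omega^r,\qquad\theta=\nu^{\otimes r},\qquad D(z,y)=f_{r+1}(y,z)-f_r(y).
\]
A fraction $k/(r+1)$ of the $k$-subsets contain the last position, so the scores are
\[
h(z)=\frac k{r+1}\big(u(z)-F(x^t,\phi)\big).
\]
Thus $A_i=\phi_i$ is a maximizer. Constants cancel in \eqref{eq:derivative}, which becomes
\[
\frac d{dt}G(x^t)=(r+1)(\mu_U-\mu_{U^c})(g).
\]
With $\sigma_i=\theta(D(i,\phi_i,\cdot)^2)$, our choice of $r$ says that $\E[x^t(\sigma)]\le1/k$.

\subsection{Conclusion of the Proof of Lemma \ref{lem:linear}}

Let $U'$ be a uniformly random $N$-subset of $U^c$ and let $T=U\cup U'$. Put $Z_i=1$ on $U$ and $Z_i=-1$ on $U'$. Given $T$, the vector $Z$ is uniform among balanced sign vectors, and it determines $\theta$.

Let $\nu_0$ be the product of $(\mu_T+\mu)/2$ and the uniform distribution on labels. Since $x^t\le2\mu_T+2\mu$, we have $\nu\le4q\nu_0$. Therefore
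\[
\KL(\theta\|\nu_0^{\otimes r})\le2k\log(4q)\le4k\ell,
\]
and each $T$ defines a score system with the required budget.

Given $U$, the mean of $\mu_{U'}$ is $\mu_{U^c}$. Hence
\[
\E[v_t]=\tfrac12\E[\mu_U(\sigma)+\mu_{U^c}(\sigma)]\le\frac1{2kt}+\frac1{2k(1-t)},
\qquad
\E[(\mu_U-\mu_{U^c})(g)]=2\E[\rho_t].
\]
Integrating from $N/n$ to $1$ and using $r+1\le2k$ completes the proof.\qed

\section{Proof of Lemma \ref{lem:chain} (Chaining Lemma)}

\subsection{Regular Decompositions}

Fix a finite channel from $Z$ to a random variable $Y$. For a law $Q$ of $Z$, let $Q_Y$ be the resulting law of $Y$. Call $Q$ \emph{$\beta$-regular} if
\[
\beta\,\KL(Q'_Y\|Q_Y)\le\KL(Q'\|Q)\qquad\text{for all }Q'.
\]

\begin{lemma}\label{lem:regular}
For every law $Q$ of $Z$ and every $\beta>0$, there is a finite-valued $W$, independent of $Y$ given $Z$, such that $I(Z;W)\le\beta I(Y;W)$ and each conditional law of $Z$ given $W$ is $\beta$-regular.
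\end{lemma}

\begin{proof}
Let $\Phi(R)=H(R)-\beta H(R_Y)$. The convex hull of the graph of $\Phi$ is compact. So some finite decomposition $Q=\sum_w\alpha_wQ^w$, with all $\alpha_w>0$, maximizes $\sum_w\alpha_w\Phi(Q^w)$. Let $W$ be the index of the component. Comparison with the trivial decomposition gives $I(Z;W)\le\beta I(Y;W)$.

Let $Q'$ be supported in the support of $Q^w$, since otherwise there is nothing to prove. For small $\eta>0$, write $Q^w=\eta Q'+(1-\eta)Q''$. By maximality,
\[
0\le\Phi(Q^w)-\eta\Phi(Q')-(1-\eta)\Phi(Q'')=\eta\big(\KL(Q'\|Q^w)-\beta\,\KL(Q'_Y\|Q^w_Y)\big)+O(\eta^2).
\]
Divide by $\eta$ and let $\eta\to0$.
\end{proof}

\subsection{From Correlation to Conditional Variances}

Let $Y\sim\theta_Z$, so that $I(Z;Y)\le\Lambda$. Put $m_j=2^jm_0$ and let $W_0$ be constant. For $j=1,\dots,L$, apply Lemma \ref{lem:regular} with $\beta=m_j$ to each conditional law of $Z$ given $W_{j-1}$. Let $W_j$ consist of $W_{j-1}$ and the new variable. Finally, let $W_{L+1}=(W_L,Z)$. A subscript $j$ on $\E$, $\Prob$, or $\Var$ denotes conditioning on $W_j$.

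For $1\le j\le L$, let $J_j=I(Y;W_j\mid W_{j-1})$. The chain rule gives
\[
\sum_{j=1}^LJ_j\le\Lambda,\qquad I(Z;W_j)\le\sum_{s=1}^jm_sJ_s.
\]
Let $\Delta_j=\E_{j+1}Z-\E_jZ$. By Claim \ref{clm:signs}, $\E\|\Delta_j\|^2\le4I(Z;W_{j+1})$. For the last increment we use $\E\|\Delta_L\|^2\le M\le m_L\Lambda$. Summing the geometric series gives
\[
\sum_{j=0}^L\frac{\E\|\Delta_j\|^2}{m_j}\le17\Lambda.
\]
Since $Z=\sum_j\Delta_j$ and $\E_j\Delta_j=0$, Cauchy--Schwarz yields
\begin{equation}\label{eq:chain}
\E\langle Z,g\rangle=\sum_{j=0}^L\E\langle\Delta_j,g-\E_jg\rangle\le\Big(17\Lambda\sum_{i\in T}\sum_{j=0}^Lm_j\,\E\Var_j(g_i)\Big)^{1/2}.
\end{equation}

\subsection{Bounding the Variances}

\begin{lemma}\label{lem:variance}
Fix $i\in T$ and let $v_i=\E\,\theta(D(i,A_i,\cdot)^2)$. Then
\[
\sum_{j=1}^Lm_j\,\E\Var_j(g_i)\le C\Big(v_iL+\ell\sqrt{v_i}+\frac{\ell^2}{m_0}\Big).
\]
\end{lemma}

\begin{proof}
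We drop $i$ from $D,h,g,A$. For a fixed label $a$, define $\sigma(a)=\theta(D(a,\cdot)^2)$ and
\[
h_j(a)=\E_jh(a),\quad\sigma_j(a)=\E_j\sigma(a),\quad p_j(a)=\Prob_j(A=a),\quad\xi_j(a)=h_{j+1}(a)-h_j(a).
\]
An expression such as $h_j(A)$ means that the function $h_j$ is evaluated at the random label $A$. The norm $\|\cdot\|_2$ is the unconditional $L^2$ norm.

\medskip\noindent\emph{Step 1: concentration of each score.}
Let $1\le j\le L$, $\pi=\E_j\theta$, and $|\psi|\le1$. Regularity and two uses of \eqref{eq:gibbs} give
\[
\log\E_je^{m_j\theta(\psi)}\le m_j\log\pi(e^\psi)\le m_j\pi(\psi)+m_j\pi(\psi^2).
\]
Taking $\psi=\lambda D(a,\cdot)$, we get
\begin{equation}\label{eq:mgf}
\E_j\exp\big(m_j\lambda(h(a)-h_j(a))\big)\le\exp\big(m_j\lambda^2\sigma_j(a)\big)\qquad(|\lambda|\le1).
\end{equation}
By Jensen's inequality the same bound holds for $\xi_j(a)$. Claim \ref{clm:tails} then provides a function $X_j(a)\ge0$ of $W_{j+1}$ with
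\begin{equation}\label{eq:X}
m_j\xi_j(a)^2\le8\sigma_j(a)X_j(a)+\frac{8X_j(a)^2}{m_j},\qquad\Prob_j(X_j(a)>x)\le2e^{-x}.
\end{equation}
Taking $\psi=-D(a,\cdot)^2/2$ instead gives $\E_j\exp(\frac{m_j}4(\sigma_j(a)-2\sigma(a)))\le1$. So there is $X'_j(a)\ge0$ with
\begin{equation}\label{eq:Xprime}
\sigma_j(a)\le2\sigma(a)+\frac{4X'_j(a)}{m_j},\qquad\Prob_j(X'_j(a)>x)\le e^{-x}.
\end{equation}
A union bound over the labels shows that $\|X_j(A)\|_2$ and $\|X'_j(A)\|_2$ are at most $C\ell$.

\medskip\noindent\emph{Step 2: the information in the label.}
Given $W_j$, conditioning on $A=a$ multiplies the law of $W_{j+1}$ by the density $p_{j+1}(a)/p_j(a)$. The relative entropy of this change is
\[
K_j=\E\Big[\log\frac{p_{j+1}(A)}{p_j(A)}\;\Big|\;W_j,A\Big]\ge0.
\]
By \eqref{eq:X}, $\E_je^{X_j(a)/2}\le3$. Hence \eqref{eq:gibbs} implies
\begin{equation}\label{eq:DV}
\E[X_j(A)\mid W_j,A]\le2\log3+2K_j.
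\end{equation}

We claim that $K=\sum_{j=1}^LK_j$ satisfies $\|K\|_2\le C\ell$. Put $S_j=\log(1/p_j(A))$ and $S=\max_jS_j$. For each $a$, stopping at the first $j$ with $p_j(a)<e^{-x}$ shows that $\Prob(A=a,\ S>x)\le e^{-x}$. Thus $\|S\|_2\le C\ell$. Since $S_{L+1}=0$, telescoping gives $\E[\sum_{s\ge j}K_s\mid W_j,A]=S_j$. As in Garsia's energy inequality \cite{Garsia},
\[
\E K^2\le2\sum_j\E\Big[K_j\sum_{s\ge j}K_s\Big]=2\sum_j\E[K_jS_j]\le2\|K\|_2\|S\|_2.
\]
This proves the claim.

By \eqref{eq:Xprime} and Cauchy--Schwarz,
\[
\E[\sigma_j(A)(1+K_j)]\le2v_i+2\E[\sigma(A)K_j]+\frac{C\ell^2}{m_j}.
\]
Also $\|\sigma(A)\|_2\le\sqrt{v_i}$, because $0\le\sigma\le1$. Write $V=v_iL+\ell\sqrt{v_i}+\ell^2/m_0$. Summing over $j$, and then using \eqref{eq:X} and \eqref{eq:DV}, we obtain
\begin{equation}\label{eq:sums}
\sum_{j=1}^L\E[\sigma_j(A)(1+K_j)]\le CV,\qquad\sum_{j=1}^Lm_j\|\xi_j(A)\|_2^2\le CV.
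\end{equation}

\medskip\noindent\emph{Step 3: using that $A$ is a maximizer.}
Let
\[
R_j=h(A)-h_j(A)=\sum_{s=j}^L\xi_s(A),\qquad\zeta_j=\sum_ap_j(a)\big(h(a)-h_j(a)\big).
\]
Since $h_j(a)\le\E_jg$ for every $a$, we have $g-\E_jg\le R_j$. On the other side, $g\ge\sum_ap_j(a)h(a)$ and $\E_jg=\sum_ap_j(a)h_j(a)+\E_jR_j$. Hence $g-\E_jg\ge\zeta_j-\E_jR_j$. Together these give
\[
\Var_j(g)\le3\E_jR_j^2+2\E_j\zeta_j^2.
\]
By convexity, \eqref{eq:mgf}, and Claim \ref{clm:tails}, we have $m_j\E\zeta_j^2\le2\E\sigma_j(A)$. The triangle inequality gives
\[
\sqrt{m_j}\,\|R_j\|_2\le\sum_{s\ge j}2^{-(s-j)/2}\sqrt{m_s}\,\|\xi_s(A)\|_2.
\]
Young's convolution inequality then gives $\sum_jm_j\|R_j\|_2^2\le12\sum_jm_j\|\xi_j(A)\|_2^2$. The lemma follows from \eqref{eq:sums}.
\end{proof}

\subsection{Conclusion of the Proof of Lemma \ref{lem:chain}}

The term $j=0$ in \eqref{eq:chain} is at most $m_0\E g_i^2\le m_0v_i$. For the other terms, use Lemma \ref{lem:variance} and $\ell\sqrt{v_i}\le v_im_0+\ell^2/m_0$. Averaging over $i$ proves the first bound.

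For the second bound we use vector contraction, as in \cite{BW}. Maurer's inequality \cite{Maurer} states that, for a finite index set, vectors $y_i(\theta)\in\mathbb R^q$, Euclidean $1$-Lipschitz functions $\psi_i$, and independent random signs,
\[
\E\max_\theta\sum_i\eta_i\psi_i(y_i(\theta))\le\sqrt2\,\E\max_\theta\sum_{i,a}\eta_{ia}\,y_i(\theta)_a.
\]
Generate $Z$ by choosing a random perfect matching and giving each pair opposite random signs. Given the matching, $\langle Z,g\rangle$ splits into two sums, each with $M/2$ independent signs. Bound each by its maximum over all possible $\theta$, and apply the inequality with $\psi_i=\pm\max$. By \eqref{eq:gibbs} and Jensen's inequality, for every $\lambda>0$,
\[
\E\max_\theta\theta\Big(\sum_{i,a}\eta_{ia}D(i,a,\cdot)\Big)\le\frac\Lambda\lambda+\frac{\lambda Mq}4.
\]
Optimizing $\lambda$ gives $\rho\le2\sqrt{2q\Lambda/M}$.\qed

\section{Proof of Theorem \ref{thm:lower} (Lower Bound)}\label{sec:lower}

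\subsection{The Instance}

Let $d=\lfloor\log_2q\rfloor$ and $B=\lceil k^{3/2}\rceil$. The intended solution consists of $B$ binary $d\times d$ matrices, called blocks. Column $c$ of block $b$ is $z_{b,c}\in\F_2^d$, and $\cC=[B]\times[d]\times[d]$ is the set of cells $(b,c,s)$. Labels are vectors in $\F_2^d$, and any unused letters of $[q]$ act as copies of $0$.

Half of the variables are of each of the following kinds. Within a kind, all descriptions occur equally often.
\begin{itemize}
\item A \emph{row variable} is described by $(b,u)\in[B]\times\F_2^d$. Its intended label is $(\langle u,z_{b,c}\rangle)_{c\in[d]}$. Its reward is $0$.
\item A \emph{probe} is described by a cell $(b,c,s)$ and a bit $\gamma$. Its intended label is $z_{b,c}$. With label $a$, its reward is $(-1)^{\gamma+a_s}$.
\end{itemize}
A row variable $(b,u)$ with label $y$ \emph{conflicts} with the value $a$ for column $(b,c)$ if $y_c\ne\langle u,a\rangle$. It conflicts with a probe of that column if it conflicts with the probe's label. A $k$-tuple with rewards $R_1,\dots,R_k$ has payoff
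\[
\frac12+\kappa\sin\Big(\frac{R_1+\dots+R_k}{\sqrt k}\Big)-\frac14\,\mathbb I[\text{two of its variables conflict}],\qquad\kappa=2^{-10}.
\]

\begin{claim}\label{clm:decode}
For every labeling of the row variables there are vectors $z_{b,c}$ such that each value $a\ne z_{b,c}$ for column $(b,c)$ conflicts with at least a quarter of the row variables of block $b$.
\end{claim}

\begin{proof}
Two distinct vectors have different inner products with half of all $u$. So their conflict rates sum to at least $1/2$, and at most one vector has rate below $1/4$.
\end{proof}

Suppose that the rewards are independent and identically distributed with mean $\beta$. Then the expected sine is $\operatorname{Im}(\alpha+\mathrm i y)^k$, where
\[
y=\beta\sin(k^{-1/2}),\qquad\cos(k^{-1/2})\le\alpha\le1,\qquad|\alpha+\mathrm i y|\le1.
\]
Its absolute value is at most $k|y|\le\sqrt k|\beta|$. For $\beta\ge0$, Taylor's theorem in $y$ shows that it is at least
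\begin{equation}\label{eq:sine}
k\alpha^{k-1}y-\frac{k^2y^2}2\ge\frac{\sqrt k\beta}4-\frac{k\beta^2}2.
\end{equation}

\subsection{The Value of the Full Instance}

Fix an assignment and draw $k$ variables independently. Let $\delta$ be the fraction of probes whose label differs from the vector given by Claim \ref{clm:decode}. Those vectors give mean reward zero, because $\gamma$ is uniform. Thus $|\beta|\le\delta$, and the sine term contributes at most $\kappa\min\{1,\sqrt k\delta\}$.

Let $X$ count the conflicting (probe, row variable) pairs of positions. Then
\[
\E X\ge k(k-1)\frac\delta{16B}\ge\frac{\sqrt k\delta}{64}.
\]
Given one conflicting pair, at most $2k$ other pairs that share a position with it can conflict. Each does so with probability at most $1/B$, since its new variable must lie in the same block. Disjoint pairs are independent. Therefore $\E X^2\le3\E X+(\E X)^2$, and
\[
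\Prob(X>0)\ge\frac{\E X}{3+\E X}\ge\frac{\min\{1,\sqrt k\delta\}}{256}.
\]
The penalty thus outweighs the sine term. Passing to distinct tuples, $\OPT\le1/2+k^2/n$.

\subsection{The Value of the Sample}

Let $N\ge900k|\cC|$. Up to total variation distance $N^2/n$, the sampled descriptions are independent, and we treat them as such. For a cell $e$, let $\Sigma_e$ be the sum of $(-1)^\gamma$ over its sampled probes. Choose the bit $z_e$ so that $(-1)^{z_e}\Sigma_e=|\Sigma_e|$, and give every variable its intended label. There are no conflicts, and the mean reward on the sample is $\beta=\sum_e|\Sigma_e|/N$.

With $\lambda=N/(2|\cC|)\ge1$, we have $\E\Sigma_e^2=\lambda$ and $\E\Sigma_e^4\le4\lambda^2$. H\"older's inequality gives $\E|\Sigma_e|\ge\sqrt\lambda/2$. Hence
\[
\E\beta\ge\sqrt{\frac{|\cC|}{8N}},\qquad\E\beta^2\le\frac{|\cC|}{2N}.
\]
Drawing a tuple from the sample with replacement changes the expected sine by at most $k^2/N\le k|\cC|/N$. So \eqref{eq:sine} gives
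\[
\E[\OPT(U)]\ge\frac12+\kappa\Big(\frac1{12}\sqrt{\frac{k|\cC|}N}-\frac{5k|\cC|}{4N}\Big)-\frac{N^2}n
\ge\frac12+\frac\kappa{24}\sqrt{\frac{k|\cC|}N}-\frac{N^2}n.
\]
Take $N=\lfloor(\kappa/48)^2k|\cC|/\eps^2\rfloor$, which is at least $900k|\cC|$ for $\eps\le c_0$. For large $n$, the gap $\E[\OPT(U)]-\OPT$ exceeds $\eps$. Since $k|\cC|\ge k^{5/2}d^2$, the theorem follows from \eqref{eq:mono}.\qed

\section{Applications}

\subsection{Free Games}

In a free game $\mathcal G$, each of $k$ players receives an independent uniform question from its own finite set. The players answer without communicating and receive a payoff in $[0,1]$. Let $\omega(\mathcal G)$ be the best expected payoff, and let $q\ge2$ be the product of the sizes of the answer sets.

\begin{corollary}\label{cor:games}
Let $N$ satisfy the lower bound in Theorem \ref{thm:upper}. Obtain $\mathcal G_S$ by restricting each player to a list of $N$ independent uniform questions. Then $\E[\omega(\mathcal G_S)]\le\omega(\mathcal G)+2\eps$.
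\end{corollary}

\begin{proof}
We use the reduction of \cite{AIM}. Take equally many variables for each question tuple, $n$ in all, and let the labels be answer tuples. A constraint plays the game using the $j$th question and $j$th answer of its $j$th variable.

On independent variables, an assignment acts as a randomized strategy. Hence $\OPT\le\omega(\mathcal G)+k^2/n$. The coordinates of $N$ independent variables form the question lists. A strategy for $\mathcal G_S$ labels these variables with value at least its payoff minus $k^2/N$. Apply Theorem \ref{thm:upper} and let $n\to\infty$.
\end{proof}

\subsection{Property Testing}

\begin{theorem}\label{thm:testing}
If a $k$-CSP over $[q]$ is $\eps$-far from satisfiable and $k\le N\le n$, then
\[
\Prob(\text{the instance induced on $U$ is satisfiable})\le\frac{Ck^2\log^2q}{\eps N}.
\]
Conversely, for $\eps\le c_0$ and suitable arbitrarily large $n$, every one-sided tester has sample complexity $\Omega(k^2\log^2q/\eps)$.
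\end{theorem}

The upper bound uses a multiplicative version of the chaining lemma, which has no term in $L$.

\begin{lemma}\label{lem:mult}
Consider a score system with $D\in\{0,1\}$, and now let $g_i=\min_ah(i,a)$. Then
\[
\E\sum_ig_i\le336\,\E\sum_{i:Z_i=1}g_i+C\Lambda\ell.
\]
\end{lemma}

\begin{proof}
Let $\tau=\lceil4\log(100q)\rceil$ and $m_j=2^{j+1}\tau$ for $j\ge0$. Let $Y^{(j)}$ consist of $m_j$ independent draws from $\theta$. Let $\mathcal S_{ij}$ be the event that, for every label $a$, at least $\tau$ of these draws $y$ have $D(i,a,y)=1$.

If $g_i\ge2^{-j}$, the Chernoff bound gives $\Prob(\mathcal S_{ij}\mid Z)\ge1-qe^{-\tau/4}\ge0.99$. In all cases, considering a minimizing label gives $\Prob(\mathcal S_{ij}\mid Z)\le\binom{m_j}\tau g_i^\tau\le(6\cdot2^jg_i)^\tau$. Since $\tau\ge2$, it follows that
\begin{equation}\label{eq:layers}
g_i\le\sum_{j\ge0}2^{-j}\,\mathbb I[g_i\ge2^{-j}],\qquad\sum_{j\ge0}2^{-j}\,\Prob(\mathcal S_{ij}\mid Z)\le24g_i.
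\end{equation}

Start from a constant $W_{-1}$. Refine $W_{j-1}$ to $W_j$ by Lemma \ref{lem:regular}, now with the channel $Y^{(j)}$ and an absolute constant $\beta$ chosen below. Put $J_j=I(Y^{(j)};W_j\mid W_{j-1})/m_j$. Subadditivity of entropy gives
\[
\frac{H(Y^{(j+1)}\mid W_j)}{m_{j+1}}\le\frac{H(Y^{(j)}\mid W_j)}{m_j}.
\]
Hence the sum of the $J_j$ telescopes to at most $H(Y)-H(Y\mid Z)\le\Lambda$, where $Y$ is a single draw. By Claim \ref{clm:signs},
\begin{equation}\label{eq:budget}
\sum_j2^{-j}\,\E\|\E_jZ\|^2\le4\beta\sum_j2^{-j}\sum_{s\le j}m_sJ_s\le16\beta\tau\Lambda.
\end{equation}

Fix $i$, $j$, and the value of $W_j$. Let $\eta=\Prob_j(g_i\ge2^{-j})$ and $p=\Prob_j(\mathcal S_{ij})$. We claim that
\begin{equation}\label{eq:dichotomy}
\eta\le\frac p{48}+7\,\Prob_j(\mathcal S_{ij},\,Z_i=1)+4(\E_jZ_i)^2.
\end{equation}

Suppose first that $p>0.9$. If $\Prob_j(Z_i=1)\ge1/4$, the middle term is at least $1$. Otherwise the last term is at least $1$.

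Suppose next that $p\le0.9$ and $\eta>0$. Apply regularity with $Q'$ equal to the law of $Z$ given $W_j$ and $g_i\ge2^{-j}$. Data processing gives
\[
\log(1/\eta)\ge\beta\,\KL\big(\mathrm{Ber}(0.99)\,\|\,\mathrm{Ber}(p)\big)\ge\beta c_1\log(e/p).
\]
Here $c_1>0$ is an absolute constant. It exists because the ratio of the relative entropy to $\log(e/p)$ is positive and continuous on $(0,0.9]$ and tends to $0.99$ as $p\to0$. With $\beta=4/c_1$ we get $\eta\le(p/e)^4\le p/48$. This proves \eqref{eq:dichotomy}.

Multiply \eqref{eq:dichotomy} by $2^{-j}$, take expectations, and sum over $i$ and $j$. By \eqref{eq:layers} and \eqref{eq:budget},
\[
\E\sum_ig_i\le\frac12\,\E\sum_ig_i+168\,\E\sum_{i:Z_i=1}g_i+64\beta\tau\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:testing}]
The probability is nonincreasing in $N$, and the bound is trivial for $N<2k$. So we may assume that $N\le n/2$. Let $\mathcal E$ be the event that the induced instance is satisfiable.

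For nonnegative weights $x$ and an assignment $\phi$, let $Y\subseteq\Omega$ be the set of points hit by a Poisson process of intensity $\nu_{x,\phi}$. This is a partial assignment, and we call its law $\theta$. Let $F(x,\phi)$ be the probability that $Y$ violates a constraint, and let $G(x)=\min_\phi F(x,\phi)$.

Set $D(i,a,y)=1$ if $y$ is a partial assignment that omits $i$ and violates no constraint, but violates one once $(i,a)$ is added. Otherwise set $D(i,a,y)=0$. Conditioning on whether variable $i$ is hit gives
\[
F(x,\phi)=F_{-i}+(1-e^{-x_i})\,e^{x_i}h(i,\phi_i),
\]
where neither $F_{-i}$ nor the function $e^{x_i}h(i,\cdot)$ depends on $x_i$ or $\phi_i$. Thus, for positive weights and a minimizing $\phi$, we have $\partial F/\partial x_i=\min_ah(i,a)=g_i$.

Use the path $x^t=2k(336(1-t)\mu_U+t\mu)$. On $\mathcal E$ we have $G(x^0)=0$. At $t=1$, the process has at least $k$ points with probability at least $1/2$, by Chebyshev's inequality. Its first $k$ points are independent uniform variables, so $G(x^1)\ge\eps/2$. Differentiating as in Section \ref{sec:linear}, we obtain
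\begin{equation}\label{eq:satpath}
\frac\eps2\,\Prob(\mathcal E)\le2k\int_0^1\E\big[\mathbb I_{\mathcal E}\,(\mu-336\mu_U)(g^t)\big]\,dt,
\end{equation}
where $g^t$ is the vector $g$ for $x^t$ and its first minimizer.

Fix $t$, and introduce $U'$, $T$, and $Z$ as before. Outside $\mathcal E$, replace $\theta$ by a point mass on a new symbol on which $D=0$. This absorbs the indicator in \eqref{eq:satpath}.

Given $T$, let $\nu_0$ be the product of $1344k(\mu_T+\mu)$ and the uniform distribution on labels. Then $\nu=\nu_{x^t,\phi}\le q\nu_0$. The relative entropy between the two Poisson processes is at most $\nu(\Omega)\log q+\nu_0(\Omega)=O(k\ell)$. Mixing the reference law equally with the new symbol adds at most $\log2$. We therefore have a score system with budget $O(k\ell)$.

Finally, $\mu\le\mu_U+\mu_{U^c}$, and $\mu_{U^c}$ may be replaced by $\mu_{U'}$ in expectation. Lemma \ref{lem:mult} bounds the integrand in \eqref{eq:satpath} by $Ck\ell^2/N$, which proves the claim.
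\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:testing}]
We adapt Section \ref{sec:lower}, with $B=k$ blocks and $d=\lfloor(1+\log_2q)/2\rfloor$. Choose a rational $p\in[80\eps/k,160\eps/k]$, and note that $kp\le1/2$ for $\eps\le c_0$.

A fraction $1-p$ of the variables are row variables. The others are \emph{equation variables}, each described by two cells $(b,c,s)$, $(b',c',s')$ and a bit $\gamma$, with all descriptions equally frequent. The label of such a variable is a pair $(a,a')$ of values for the two columns with $a_s+a'_{s'}=\gamma$. There are $2^{2d-1}\le q$ such pairs, and unused letters act as copies of one of them. A constraint is violated if one of its row variables conflicts with a column value held by one of its equation variables.

Fix an assignment, and decode it by Claim \ref{clm:decode}. The decoded matrices falsify half of the equations. Each corresponding variable holds a wrong column value, so it conflicts with at least a $1/(4k)$ fraction of all row variables. An independent $k$-tuple contains exactly one equation variable with probability at least $kp/2$. It therefore contains a conflict with probability at least
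\[
\frac{kp}2\cdot\frac12\cdot\Big(1-\Big(1-\frac1{4k}\Big)^{k-1}\Big)\ge\frac{kp}{40}\ge2\eps.
\]
For large $n$, the instance is $\eps$-far from satisfiable.

Now draw $N\le|\cC|/(10p)$ independent variables, and view their equations as edges of a multigraph on $\cC$. The expected number of cycles, including loops and double edges, is at most $\sum_{j\ge1}(2Np/|\cC|)^j\le1/4$. If there is no cycle, the equations have a solution. The intended labels then satisfy the induced instance.

A one-sided tester must accept whenever the variables it has inspected induce a satisfiable instance, since all other constraints could be trivial. After a random renaming of the variables, the inspected variables are a uniform sample, even if the tester is adaptive. So a tester that inspects at most $N$ variables accepts with probability at least $3/4-N^2/n$. Since $|\cC|/(10p)=\Omega(k^2\log^2q/\eps)$, the proof is complete.
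\end{proof}

\section{Conclusions}

The sample size for subsampling dense CSPs is $\Theta(k^{5/2}\log^2q/\eps^2)$ for $q^{-\sqrt k}\le\eps\le c_0$. The sample complexity of one-sided satisfiability testing is $\Theta(k^2\log^2q/\eps)$ for all $\eps\le c_0$.

For $\eps<q^{-\sqrt k}$, our subsampling bounds differ by a factor $O(\min\{\log(1/\eps),kq\}/(\sqrt k\log q))$. We expect the lower bound to be the truth, but we have not proved this. It would follow from removing the term $vL$ in Lemma \ref{lem:chain}. Theorem \ref{thm:lower} concerns the optimum of the induced instance, and leaves open whether a different estimator can use fewer variables.

\appendix
\section{Useful Claims}

\begin{claim}\label{clm:signs}
If $Z$ is a uniformly random balanced sign vector, then $\E\|\E[Z\mid W]\|^2\le4I(Z;W)$ for every finite-valued $W$.
\end{claim}

\begin{proof}
Generate $Z$ from a random perfect matching with opposite random signs on each pair. Given the matching,
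\[
\E e^{\langle\lambda,Z\rangle}=\prod_{\{i,i'\}}\cosh(\lambda_i-\lambda_{i'})\le e^{\|\lambda\|^2}.
\]
Let $P$ be the law of $Z$. For any law $Q$, apply \eqref{eq:gibbs} with $\lambda=\E_Q[Z]/2$ to get $\|\E_QZ\|^2\le4\KL(Q\|P)$. Average this over the conditional laws given $W$.
\end{proof}

\begin{claim}\label{clm:tails}
Let $m>0$ and $s\ge0$. Suppose that $\E e^{m\lambda\xi}\le e^{m\lambda^2s}$ for all $|\lambda|\le1$. Then $\E\xi^2\le2s/m$. Moreover, there is a function $X\ge0$ of $\xi$ with $\Prob(X>x)\le2e^{-x}$ and $m\xi^2\le8sX+8X^2/m$.
\end{claim}

\begin{proof}
For the first statement, average the bounds for $\lambda$ and $-\lambda$, and let $\lambda\to0$. For the second, define $X$ by $|\xi|=2\sqrt{sX/m}+2X/m$. The tail bound follows from Markov's inequality with $\lambda=\pm\min\{1,\sqrt{x/(ms)}\}$. Squaring the definition of $X$ gives the last inequality.
\end{proof}

\end{document}
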